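# Charge Population of a Heavy Ion in a Dense Plasma and the Saha Equation Derived from the Many-Electron Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

The Saha equation obtained from density-functional (DF) theory by Chihara, Ueshima and Kiyokawa lets the bound levels of the average ion fluctuate independently. We remove this assumption and derive the charge population from the many-electron Hamiltonian with the full Coulomb repulsion. The system is a point nucleus of charge $Z$ in a cell with a fixed ionic background, at a density of order $Z^2$ and a temperature of order $Z^{4/3}$, with any fixed degree of degeneracy. We prove that the exact population obeys a Saha equation containing one additional charging energy, up to an error $O(Z^{-1/6})$ summed over all charge states. The charging energy follows from a linear screened Poisson equation whose input is the average ion alone. The uncorrected population has the right mean to relative order $Z^{-2/3}$, but it is too broad, and its error does not vanish as $Z\to\infty$. The Gaussian fluctuation formula with bare Coulomb integrals between frozen bound orbitals is too narrow at leading order.

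## I. INTRODUCTION

The opacity and spectra of a partially ionized plasma depend on how the ions are distributed over charge states, whereas DF theory supplies only an average ion. Chihara, Ueshima and Kiyokawa [1] calculated this average ion by the quantal hypernetted-chain (QHNC) method. From its levels they obtained a Saha equation intended for any density and degeneracy. They took the probability of finding $Q$ bound electrons from the partition function of noninteracting Kohn-Sham electrons, as is done in superconfiguration theory [2]. DF theory guarantees the mean density of this reference system, but not its fluctuations.

That the repulsion correlates the occupation numbers has been known since the work of Green [3]. Perrot [4], Blenski and Cichocki [5], Wilson [6], and Faussurier, Blancard and Decoster [7] developed fluctuation theories around the average atom, with bare or screened interactions. More recent work treats the configurations variationally [8] or evaluates the partition function of a quadratic configuration energy exactly [9]; see Ref. [10] for a review. These approaches start from a model energy or a formal expansion, and do not bound the difference from the true many-electron system.

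Rigorous results are of two kinds. The Saha equilibrium has been derived in the dilute low-temperature limit [11]. For dense matter, finite-temperature Thomas-Fermi theory is known to be asymptotically exact [12,13], but this concerns free energies and mean densities. Fluctuation theorems are available for classical Coulomb gases [14,15]. To our knowledge there is none for the bound-electron number of an ion in a dense quantum plasma.

The purpose of the present work is to determine this distribution with a proved error bound. A Gaussian form with a screened variance is what fluctuation theory [4–7] leads one to expect, and we claim no priority for that idea. What is new is the derivation from the Hamiltonian, with the singular nuclear attraction, exchange, correlation and the response of the free electrons all retained.

The model and the result are given in § II. Section III collects properties of the average ion, and § IV controls the fluctuations around it. In § V the Saha equation is derived by exchanging electrons with an auxiliary reservoir. Its use and limitations are discussed in § VI.

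## II. ION IN A PLASMA AS INTERACTING NUCLEUS-ELECTRON SYSTEM

We use atomic units. A nucleus is fixed at the center of a sphere $\Omega$ of radius $R$, on whose wall the wave functions vanish. The electrons have the Hamiltonian

$$H=\sum_j\Big[-\tfrac12\nabla_j^2-\frac Z{r_j}+v_{\rm I}({\bf r}_j)\Big]+V,\qquad V=\sum_{j<k}v({\bf r}_j-{\bf r}_k),\tag{2.1}$$

with $v=1/r$. The potential $v_{\rm I}$ represents the surrounding ions, smeared for example with the QHNC ion-ion distribution. The exact state is proportional to $\exp[-\beta(H-\mu N)]$.

The average ion is any solution, with bounded density $n$, of the Kohn-Sham equations

$$\big(-\tfrac12\nabla^2-Z/r+v_{\rm I}+v*n+v_{\rm xc}\big)\psi_i=\epsilon_i\psi_i,\qquad n=\sum_if_i|\psi_i|^2.\tag{2.2}$$

Here $i$ includes spin, $f_i=(e^{x_i}+1)^{-1}$ and $x_i=\beta(\epsilon_i-\mu)$. We assume that, for some constant $A\ge1$,

$$\frac1A\le Z^{1/3}R\le A,\qquad \frac1A\le Z^{4/3}\beta\le A,\qquad |\mu|,\,|v_{\rm I}|\le AZ^{4/3},\qquad |v_{\rm xc}|\le An^{1/3}.\tag{2.3}$$

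This is the Thomas-Fermi scaling, in which the temperature, the Fermi energy and the self-consistent potential are comparable. The last condition admits the Hartree approximation and the Gunnarsson-Lundqvist potential used in Ref. [1]. Throughout, $C$ and $c$ are positive constants depending only on $A$, and $Z$ exceeds a value depending only on $A$.

As in Ref. [1], the levels with $\epsilon_i<0$ are called bound. Let $\Pi$ be the projector on them, $M$ their number, and $N_{\rm B}$ the operator counting the electrons in them. The **exact charge population** $P(Q)$ is the probability that $N_{\rm B}=Q$ in the exact state. The population of Ref. [1] is instead

$$P_0(Q)=U_Q/\Xi_{\rm B},\qquad \sum_QU_Qz^Q=\prod_{\epsilon_i<0}(1+ze^{-x_i}),\qquad \Xi_{\rm B}=\sum_QU_Q .\tag{2.4}$$

With $\kappa_i^2=f_i(1-f_i)$, its mean is $Z_{\rm B}=\sum_{\epsilon_i<0}f_i$ and its variance is $\sigma_0^2=\sum_{\epsilon_i<0}\kappa_i^2$.

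To correct it, introduce the densities

$$\nu_{\rm b}=\sum_{\epsilon_i<0}\kappa_i^2|\psi_i|^2,\qquad \nu_{\rm f}=\sum_{\epsilon_i\ge0}\kappa_i^2|\psi_i|^2,\qquad \nu=\nu_{\rm b}+\nu_{\rm f}\le n .$$

Let $\phi$ be the solution in all space, vanishing at infinity, of

$$-\nabla^2\phi+4\pi\beta\nu\,\phi=4\pi\beta\nu_{\rm b}.\tag{2.5}$$

It defines a width $\sigma$ and a charging energy $E_{\rm c}$:

$$\sigma^2=\sigma_0^2-\int\nu_{\rm b}\phi\,d{\bf r},\qquad \beta E_{\rm c}=\frac1{\sigma^2}-\frac1{\sigma_0^2}.\tag{2.6}$$

The corrected population is the normalized distribution

$$P_{\rm S}(Q)\propto U_Q\exp\big[-\tfrac12\beta E_{\rm c}(Q-Z_{\rm B})^2\big].\tag{2.7}$$

In the notation of Ref. [1], with ionization energies $I_Q$ and internal partition functions $Z'_Q$, it solves the Saha equation

$$\frac{N_Q}{N_{Q-1}}=\exp\Big\{\beta\big[\mu+I_Q-E_{\rm c}(Q-Z_{\rm B}-\tfrac12)\big]\Big\}\frac{Z'_Q}{Z'_{Q-1}} .\tag{2.8}$$

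Let $G_\sigma(Q)$ be the probability that a normal variable of mean $Z_{\rm B}$ and variance $\sigma^2$ lies within $\frac12$ of $Q$. Under the conditions (2.3) we shall prove three statements.

**(I)** The corrected population is asymptotically exact:

$$\sum_Q|P-P_{\rm S}|\le CZ^{-1/6},\qquad \sum_Q|P-G_\sigma|\le CZ^{-1/6},\qquad \Big|\sum_QQP(Q)-Z_{\rm B}\Big|\le CZ^{1/3}.\tag{2.9}$$

**(II)** The uncorrected population is not:

$$cZ\le\sigma^2\le\sigma_0^2-cZ,\qquad \sigma_0^2\le CZ,\qquad \sum_Q|P-P_0|\ge c .\tag{2.10}$$

**(III)** Let $\sigma_{\rm F}^2$ be the Gaussian-fluctuation variance for frozen bound orbitals with bare interactions. It is the sum of all elements of the inverse of the $M\times M$ matrix $\kappa_i^{-2}\delta_{ij}+\beta D(|\psi_i|^2,|\psi_j|^2)$, where $D(a,b)=\int a\,(v*b)$. Then

$$\sigma_{\rm F}^2\le\sigma^2-cZ .\tag{2.11}$$

## III. PROPERTIES OF THE AVERAGE ION

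**(1) The density.** We first show that

$$n({\bf r})\le C(Z/r)^{3/2}.\tag{3.1}$$

Put $\alpha=\sup n\,(r/Z)^{3/2}$, which is finite. By Eq. (2.3), the potential in Eq. (2.2) minus $\mu$ is at least $-Z'/r$ in $\Omega$, with $Z'=C(1+\alpha^{1/3})Z$. For $0<t\le\beta$ we have $f_i\le e^{-t(\epsilon_i-\mu)}$. The Feynman-Kac formula therefore gives

$$n({\bf r})\le2(2\pi t)^{-3/2}\,{\mathbb E}\exp\Big(Z'\int_0^t\frac{ds}{|{\bf b}_s|}\Big),$$

where ${\bf b}$ is a Brownian bridge from ${\bf r}$ to ${\bf r}$.

Take $t=\varepsilon r/Z'$ with a small constant $\varepsilon$. Paths staying within $r/2$ of ${\bf r}$ contribute at most $e^{2\varepsilon}$ to the average. The others have probability at most $6e^{-Z'r/6\varepsilon}$. The diagonal heat kernel of $-\frac12\nabla^2-2Z'/r$ is at most $Ct^{-3/2}e^{CZ'^2t}$, by the Kato-class bound [16] and scaling. By the Schwarz inequality these other paths contribute at most $C\exp[(C\varepsilon-1/6\varepsilon)Z'r/2]\le C$. Thus $\alpha\le C(1+\alpha^{1/3})^{3/2}$, which implies Eq. (3.1).

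Integration now gives

$$\int n\le CZ,\qquad \int n^{5/3}\le CZ^{7/3},\qquad \beta\,v*n\le C,\qquad |v_{\rm xc}|\le C(Z/r)^{1/2}.\tag{3.2}$$

**(2) The levels.** Bound levels have $x_i\le-\beta\mu\le C$. Hence $M\le CZ$, and $n_\Pi\equiv\sum_{\epsilon_i<0}|\psi_i|^2\le Cn$.

The potential in Eq. (2.2) lies between $-2Z/r-CZ^{4/3}$ and $-Z/2r+CZ^{4/3}$. The min-max principle then gives three counts, the last two for any large constant $L$:

- A central cube of side $cZ^{-1/3}$ supports at least $cZ$ bound levels.
- By comparison with hydrogen, at most $CL^{-3/2}Z$ levels lie below $-LZ^{4/3}$.
- A cube inscribed in $\Omega$ supports at least $cL^{3/2}Z$ levels below $LZ^{4/3}$.

For a suitable fixed $L$ there are therefore at least $cZ$ bound levels and at least $cZ$ free levels with $|x_i|\le C$. Consequently

$$cZ\le\sigma_0^2\le CZ,\qquad \int\nu_{\rm f}\ge cZ .\tag{3.3}$$

**(3) The width.** Applying the maximum principle to $\phi$ and to $1-\phi$ gives $0\le\phi\le1$. For a lower bound we use the inequality [17]

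$$G_q({\bf r},{\bf r}')\ge G({\bf r},{\bf r}')\exp\Big[-\frac{\int G({\bf r},{\bf y})q({\bf y})G({\bf y},{\bf r}')\,d{\bf y}}{G({\bf r},{\bf r}')}\Big]$$

between the Green functions of $-\nabla^2+q$ and $-\nabla^2$, valid for $q\ge0$. For $q=4\pi\beta\nu$, the triangle inequality bounds the quotient by $2\sup\beta\,v*\nu\le C$. Hence

$$\phi\ge c\beta\,v*\nu_{\rm b}\ge c\beta\sigma_0^2/2R\ge c\qquad\text{in }\Omega .\tag{3.4}$$

Multiplying Eq. (2.5) by $\phi$ and integrating, we find

$$\sigma^2=\int\nu_{\rm b}(1-\phi)^2+\int\nu_{\rm f}\phi^2+\frac1{4\pi\beta}\int|\nabla\phi|^2 .\tag{3.5}$$

Equations (2.6) and (3.3)–(3.5) prove the variance bounds in (II).

Write $D(a)=D(a,a)$. By definition, $\sigma_{\rm F}^2$ is the maximum over real $y_i$ of

$$2\sum y_i-\sum y_i^2/\kappa_i^2-\beta D\Big(\sum y_i|\psi_i|^2\Big).$$

Insert the inequality $\beta D(a)\ge2\int a\phi-(4\pi\beta)^{-1}\int|\nabla\phi|^2$ and maximize. With $\phi_{ij}=\langle\psi_i|\phi|\psi_j\rangle$, this gives

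$$\sigma_{\rm F}^2\le\sum_{\epsilon_i<0}\kappa_i^2(1-\phi_{ii})^2+\frac1{4\pi\beta}\int|\nabla\phi|^2\le\sigma^2-\int\nu_{\rm f}\phi^2 ,$$

which proves (III).

**(4) Quantum corrections to the local response.** Since $\phi=\beta\,v*(\nu_{\rm b}-\nu\phi)$ and $|\nu_{\rm b}-\nu\phi|\le n$, Eq. (3.1) gives $|\nabla\phi|\le C\beta Z^{3/2}r^{-1/2}$. Put $\omega_{ij}=x_j-x_i$. The $f$-sum rule yields

$$\Lambda\equiv\sum_{ij}(f_i-f_j)\,\omega_{ij}|\phi_{ij}|^2=\beta\int n|\nabla\phi|^2\le CZ^{1/3}.\tag{3.6}$$

Let $x$, $\gamma$ and $\kappa$ be the operators with eigenvalues $x_i$, $f_i$ and $\kappa_i$ on $\psi_i$. For a Hermitian one-electron operator $a$, define ${\rm Var}(a)={\rm Tr}\,\gamma a(1-\gamma)a$. Define also

$$\tilde\phi_{ij}=m(\omega_{ij})\phi_{ij},\qquad m(\omega)=\frac{\omega/2}{\sinh(\omega/2)}=\int\frac{\pi e^{i\omega t}\,dt}{2\cosh^2\pi t}.$$

Thus $\tilde\phi$ is an average of $e^{-itx}\phi e^{itx}$, so that $0\le\tilde\phi\le1$. We have $0\le1-m\le\tanh|\omega/2|$ and

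$$f_i(1-f_j)+f_j(1-f_i)=(f_i-f_j)\coth(\omega_{ij}/2).$$

It follows that

$$\|\phi-\tilde\phi\|\le1,\qquad {\rm Var}(\phi-\tilde\phi)\le\Lambda/4 .\tag{3.7}$$

The central object of § V is the operator

$$\delta=\kappa(\Pi-\phi)\kappa,\qquad -\kappa^2\le\delta\le\kappa^2,\qquad {\rm Tr}\,\Pi\delta=\sigma^2 .\tag{3.8}$$

Its density is $n_\delta=\nu_{\rm b}-\nu\phi+\xi$, where, with spins summed,

$$\xi({\bf r})=\int|\kappa({\bf r},{\bf r}')|^2\,[\phi({\bf r})-\phi({\bf r}')]\,d{\bf r}' .$$

The Schwarz inequality gives $\int\xi^2/\nu\le\|[\kappa,\phi]\|_2^2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. As functions of $x$, we have $|\kappa'|\le\kappa/2$ and $\kappa^2=-f'$. Hence $(\kappa_i-\kappa_j)^2\le\frac14(f_i-f_j)\omega_{ij}$, and $\|[\kappa,\phi]\|_2^2\le\Lambda/4$. One more use of the Schwarz inequality gives

$$\beta D(\xi)\le\sup(\beta\,v*\nu)\int\xi^2/\nu\le CZ^{1/3}.\tag{3.9}$$

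## IV. FLUCTUATIONS AROUND THE AVERAGE ION

For a one-electron operator $a$, write $\hat a=\sum_ja_j$. Let $\rho_0\propto e^{-\hat x}$ be the Kohn-Sham state. All states $\rho$ below commute with $N$. Their one-electron density matrices and densities are denoted by $\gamma_\rho$ and $n_\rho$. The relative entropy is $S(\rho|\rho')={\rm Tr}\,\rho(\ln\rho-\ln\rho')$, and we put $S(\rho)=S(\rho|\rho_0)$. The Gibbs variational principle and the Golden-Thompson inequality [18] state that

$$\langle X\rangle_\rho\le S(\rho)+\ln{\rm Tr}\,e^{\ln\rho_0+X}\le S(\rho)+\ln\langle e^X\rangle_{\rho_0}.\tag{4.1}$$

**(1) One-electron quantities.** Let $X=\hat a-{\rm Tr}\,\gamma a$ with $\|a\|\le1$. Then

$$\Psi(\lambda)\equiv\ln\langle e^{\lambda X}\rangle_{\rho_0}\le2\lambda^2\,{\rm Var}(a)\le C\lambda^2Z\qquad(|\lambda|\le1).\tag{4.2}$$

To see this, note that $e^{\lambda X/2}\rho_0e^{\lambda X/2}$ is, after normalization, a free-fermion state with some density matrix $\gamma_\lambda$. Put $\bar\gamma_\lambda=1-\gamma_\lambda$ and $J=\bar\gamma_\lambda^{1/2}a\gamma_\lambda^{1/2}$. Wick's theorem gives $\Psi''=\|J\|_2^2$ and

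$$\Psi'''={\rm Tr}\,J^\dagger(\bar\gamma_\lambda^{1/2}a\bar\gamma_\lambda^{1/2})J-{\rm Tr}\,J(\gamma_\lambda^{1/2}a\gamma_\lambda^{1/2})J^\dagger .$$

Thus $|\Psi'''|\le2\Psi''$, and integration from $\Psi(0)=\Psi'(0)=0$ gives Eq. (4.2).

The total kinetic energy $K$ satisfies

$$\langle\tfrac12\beta K+2N\rangle_\rho\le S(\rho)+CZ .\tag{4.3}$$

Indeed, for this operator the logarithm of the trace in Eq. (4.1) is at most ${\rm Tr}\ln(1+e^{-x'})$, where $x'=\beta(-\frac14\nabla^2-2Z/r)-C$. Write $\ln(1+e^{-x'})=\int(t-x')_+\,dt/4\cosh^2(t/2)$. The Lieb-Thirring inequality ${\rm Tr}(-\nabla^2+U)_-\le C\int U_-^{5/2}$ [19] then bounds the trace by

$$C\beta\int dt\,e^{-|t|}\int_\Omega\Big(\frac Zr+\frac{C+|t|}\beta\Big)^{5/2}d{\bf r}\le CZ .$$

**(2) The residual interaction.** Up to a constant, $\beta(H-\mu N)=\hat x+W$, where

$$W=\beta\big[V-\widehat{v*n}+\tfrac12D(n)-\hat v_{\rm xc}\big].$$

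In terms of the indirect energy $E_\rho=\langle V\rangle_\rho-\frac12D(n_\rho)$,

$$\langle W\rangle_\rho=\beta E_\rho+\tfrac12\beta D(n_\rho-n)-\beta\int v_{\rm xc}n_\rho .\tag{4.4}$$

The kinetic Lieb-Thirring inequality $\int n_\rho^{5/3}\le C\langle K\rangle_\rho$ implies $\int n_\rho^{4/3}\le C\beta^{-1/2}\langle\beta K+N\rangle_\rho$. Apply this and the Lieb-Oxford inequality $E_\rho\ge-1.68\int n_\rho^{4/3}$ [19] in each sector of fixed $N$, and use the convexity of $D$. Note also that $|v_{\rm xc}|n_\rho\le C[(Z/r)^2+n_\rho^{4/3}]$. With Eq. (4.3) we obtain

$$\max\Big(-\beta E_\rho,\ \beta\int|v_{\rm xc}|n_\rho\Big)\le CZ^{-2/3}[S(\rho)+Z].\tag{4.5}$$

Put $Y=N_{\rm B}-Z_{\rm B}$ and $\Delta g(Q)=g(Q+1)-g(Q)$. We call a real function $g(Q)$ *admissible* if

$$|g|\le1,\qquad |\Delta g|\le1/\sigma,\qquad |(Q-Z_{\rm B})g|\le\sigma .$$

For such $g$, let $\rho_g\propto\exp[-\hat x-W+g(N_{\rm B})]$, and denote its averages by $\langle\cdot\rangle_g$. The case $g=0$ is the exact state, whose averages carry no subscript. The functional ${\cal F}_g(\rho)=S(\rho)+\langle W-g(N_{\rm B})\rangle_\rho$ satisfies

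$${\cal F}_g(\rho)-{\cal F}_g(\rho_g)=S(\rho|\rho_g)\ge0 .\tag{4.6}$$

Since $E_{\rho_0}\le0$, we have ${\cal F}_g(\rho_g)\le{\cal F}_g(\rho_0)\le CZ^{1/3}$. Equations (4.4) and (4.5) then give

$$S(\rho_g),\quad \beta D(n_{\rho_g}-n),\quad \langle W\rangle_g\ \le\ CZ^{1/3}.\tag{4.7}$$

Two consequences will be needed:

$$\langle|X|\rangle_g\le CZ^{2/3},\qquad \langle e^N\rangle_g\le e^{CZ}.\tag{4.8}$$

The first holds for any $X$ as in Eq. (4.2), and follows by inserting $Z^{-1/3}|X|$ in Eq. (4.1). For the second, since $N$ is conserved, $\ln\langle e^N\rangle_g=\sup_\rho[\langle N\rangle_\rho-{\cal F}_g(\rho)]+{\cal F}_g(\rho_g)$. Equations (4.3)–(4.5) bound this by $CZ$.

**(3) Coherence between charge states.** The operator $N_{\rm B}$ does not commute with $H$. We show that the resulting coherence is short compared with $\sigma\sim Z^{1/2}$:

$$\|[N_{\rm B},\rho_g^{1/2}]\|_2\le CZ^{1/3}.\tag{4.9}$$

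Put $\rho^\theta=e^{i\theta N_{\rm B}}\rho_ge^{-i\theta N_{\rm B}}$. This rotation preserves $S(\rho)$ and the distributions of $N$ and $N_{\rm B}$. By Eq. (4.6),

$$S(\rho^\theta|\rho_g)=\langle W\rangle_{\rho^\theta}-\langle W\rangle_g .$$

This is a nonnegative trigonometric polynomial of degree at most two in $\theta$, vanishing at $\theta=0$. If it is at most $CZ^{2/3}$ for all $\theta$, it is therefore at most $C\theta^2Z^{2/3}$. The inequality $\|\rho^{1/2}-\rho'^{1/2}\|_2^2\le S(\rho|\rho')$ [18] then gives Eq. (4.9) as $\theta\to0$. So it suffices to prove $\langle W\rangle_{\rho^\theta}\le CZ^{2/3}$.

Split off $v_{\rm s}=e^{-r/\ell}/r$ with $\ell=Z^{-2/3}$, and let $V_{\rm s}$ be the corresponding pair interaction. The remainder is $v-v_{\rm s}=\int\cos({\bf k}\cdot{\bf r})\,d\tau({\bf k})$, where $\tau$ is a positive measure of mass $1/\ell$. Let $X_{\bf k}$ and $X'_{\bf k}$ be the operators $X$ belonging to $a=\cos{\bf k}\cdot{\bf r}$ and $a=\sin{\bf k}\cdot{\bf r}$. Then

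$$W=\tfrac12\beta\int(X_{\bf k}^2+X_{\bf k}'^2)\,d\tau+\beta V_{\rm s}+W_1,\tag{4.10}$$

$$W_1=\beta\Big[-\frac N{2\ell}-\widehat{v_{\rm s}*n}-\hat v_{\rm xc}+\tfrac12\int n\,(v_{\rm s}*n)\Big].$$

For every $\theta$, Young's inequality and Eq. (4.3) give

$$\beta\int n_{\rho^\theta}(v_{\rm s}*n)\le\beta\|n_{\rho^\theta}\|_{5/3}\|v_{\rm s}\|_{5/4}\|n\|_{5/3}\le C\beta Z^{14/5}\ell^{7/5}\le CZ^{8/15}.\tag{4.11}$$

The same bound holds with $n$ in place of $n_{\rho^\theta}$, and hence $|\langle W_1\rangle_{\rho^\theta}|\le CZ^{8/15}$. At $\theta=0$, Eqs. (4.7) and (4.10) then give $\beta\langle V_{\rm s}\rangle_g\le CZ^{8/15}$.

To pass to other $\theta$, put $u=e^{i\theta\Pi}$ and write

$$u_ju_k=1+(e^{i\theta}-1)(\Pi_j+u_j\Pi_k).$$

The Schwarz inequality bounds $(u_ju_k)^\dagger v_{\rm s}u_ju_k$ by a constant times the sum of the three diagonal terms. At fixed ${\bf r}_j$, the Pauli principle gives

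$$\sum_{k\ne j}\Pi_kv_{\rm s}({\bf r}_j-{\bf r}_k)\Pi_k\le(v_{\rm s}*n_\Pi)({\bf r}_j).$$

Since $n_\Pi\le Cn$, we obtain

$$\beta\langle V_{\rm s}\rangle_{\rho^\theta}\le C\beta\Big[\langle V_{\rm s}\rangle_g+\int(n_{\rho_g}+n_{\rho^\theta})(v_{\rm s}*n)\Big]\le CZ^{8/15}.$$

It remains to treat the first term of Eq. (4.10). We have $|X_{\bf k}|\le N+CZ$. By the second bound in Eq. (4.8), the event $|X_{\bf k}|>C_1Z$ contributes at most 1 to $\langle X_{\bf k}^2\rangle_{\rho^\theta}$ when $C_1$ is a large constant.

In the state $\rho_0$, Eq. (4.2) bounds the probability of $|X_{\bf k}|>t$ by $2e^{-ct^2/Z}$ for $t\le C_1Z$. Hence $\langle\exp[c\min(X_{\bf k}^2,C_1^2Z^2)/Z]\rangle_{\rho_0}\le2$ for small $c$. Equations (4.1) and (4.7) now give $\langle X_{\bf k}^2\rangle_{\rho^\theta}\le CZ^{4/3}$, and likewise for $X'_{\bf k}$. The first term of Eq. (4.10) thus has mean at most $C\beta Z^{4/3}/\ell\le CZ^{2/3}$. This proves Eq. (4.9).

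**(4) Reweighting.** Equation (4.9) lets us treat $g$ as a classical weight. Comparing the Duhamel correlation with the ordinary one through a commutator is a familiar device; see, for example, Ref. [20].

Let ${\cal Z}_t$ be the partition function of $\rho_{tg}$ divided by that of the exact state. Then $e^{-1}\le{\cal Z}_t\le e$ for $0\le t\le1$. Let $O$ be either $Y$ or a function of $N_{\rm B}$ bounded by $\sigma$. We claim that

$$\big|{\cal Z}_1\langle O\rangle_g-\langle Oe^g\rangle\big|\le CZ^{1/3}.\tag{4.12}$$

Put $O_t=Oe^{(1-t)g}$, and work in an eigenbasis of $\rho_{tg}$ with eigenvalues $p_a$. Duhamel's formula gives

$$\frac d{dt}\big[{\cal Z}_t\langle O_t\rangle_{tg}\big]={\cal Z}_t\sum_{ab}\Big[\frac{p_a-p_b}{\ln p_a-\ln p_b}-\frac{p_a+p_b}2\Big](O_t)_{ab}\,g_{ba}.$$

The logarithmic mean lies between the geometric and arithmetic means, so the bracket has modulus at most $\frac12(p_a^{1/2}-p_b^{1/2})^2$. The derivative is therefore bounded by

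$$C\,\|[O_t,\rho_{tg}^{1/2}]\|_2\;\|[g,\rho_{tg}^{1/2}]\|_2 .$$

Decomposing $\rho_{tg}^{1/2}$ into blocks between charge states shows that the last factor is at most $\sup|\Delta g|\,\|[N_{\rm B},\rho_{tg}^{1/2}]\|_2\le CZ^{1/3}/\sigma$. The other factor is at most $C\sigma$, because either $O_t$ or $O_t-Y$ is bounded by $C\sigma$. Integration over $t$ proves Eq. (4.12).

## V. THE SAHA EQUATION FOR INTERACTING ELECTRONS

For classical Coulomb gases, fluctuations are found by displacing the particles and computing the change of free energy [14]. Here we exchange a small fraction of the electrons with a reservoir instead.

Fix an admissible $g$, put $\rho=\rho_g$, and let $s=0$ or $\pm1$. By Eq. (3.8), $\gamma_s=\gamma+s\delta$ lies between 0 and 1, and its density is at most $2n$. Take a second copy of the electron field, with annihilation operators $b$, in the free-fermion state with density matrix $\gamma_s$. Apply the unitary mixing

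$$a\to\sqrt{1-\eta}\,a+\sqrt\eta\,b$$

to every orbital, and trace out the copy. This is the standard fermionic attenuation channel [21]. The resulting state $\rho'$ has

$$\gamma_{\rho'}-\gamma=(1-\eta)(\gamma_\rho-\gamma)+\eta s\delta .$$

We estimate the change of each term of ${\cal F}_g$.

**(1) The interaction.** Expanding the four field operators in $V$ gives

$$E_{\rho'}=(1-\eta)^2E_\rho-\eta(1-\eta)\,{\rm Ex}(\gamma_\rho,\gamma_s)-\tfrac12\eta^2\,{\rm Ex}(\gamma_s,\gamma_s).$$

Here ${\rm Ex}(\gamma_1,\gamma_2)=\iint\gamma_1({\bf r},{\bf r}')\gamma_2({\bf r}',{\bf r})\,v({\bf r}-{\bf r}')$, with spins summed. It is nonnegative, because $v$ has a positive Fourier transform. Equations (4.4), (4.5) and (4.7) therefore give

$$\langle W\rangle_{\rho'}-\langle W\rangle_\rho\le C\eta Z^{1/3}+\eta(1-\eta)s\beta D(n_\rho-n,n_\delta)+C\eta^2s^2Z .\tag{5.1}$$

**(2) The entropy.** The channel maps $\rho_0$ to the free-fermion state $\rho_0'$ with density matrix $\gamma'=\gamma+\eta s\delta$. Relative entropy cannot increase under a channel [18], so $S(\rho'|\rho'_0)\le S(\rho)$. Furthermore,

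$$\ln\rho_0'-\ln\rho_0=\hat y-\ln{\rm Tr}\,e^{\ln\rho_0+\hat y}\le\hat y-{\rm Tr}\,\gamma y,\qquad y=\ln\frac{\gamma'}{1-\gamma'}-\ln\frac\gamma{1-\gamma}.$$

Hence $S(\rho')\le S(\rho)+{\rm Tr}\,y(\gamma_{\rho'}-\gamma)$. For $s=0$ we have $y=0$.

For $s=\pm1$, expand the formula $\ln\gamma'-\ln\gamma=\int_0^\infty[(\gamma+t)^{-1}-(\gamma'+t)^{-1}]\,dt$ to first order. The remainder is $O(\eta^2)$ in norm, because $\delta\gamma'^{-1}\delta\le\gamma/(1-\eta)$ and $\int_0^\infty\gamma(\gamma+t)^{-2}dt=1$. The same argument applies to $1-\gamma$.

The first-order part of $y$ has matrix elements $\eta s\,\delta_{ij}\,\omega_{ij}/(f_i-f_j)$, where $\delta_{ij}$ here denotes an element of the operator (3.8). Since $f_i-f_j=2\kappa_i\kappa_j\sinh(\omega_{ij}/2)$, this part equals $\eta s(\Pi-\tilde\phi)$. At fixed $Z$, therefore,

$$S(\rho')-S(\rho)\le\eta s\,{\rm Tr}\,(\Pi-\tilde\phi)(\gamma_\rho-\gamma)+O(\eta^2).\tag{5.2}$$

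Equation (2.5) makes the screening terms of Eqs. (5.1) and (5.2) cancel:

$${\rm Tr}\,(\Pi-\tilde\phi)(\gamma_\rho-\gamma)+\beta D(n_\rho-n,n_\delta)=\langle Y\rangle_g+{\rm Tr}\,(\phi-\tilde\phi)(\gamma_\rho-\gamma)+\beta D(n_\rho-n,\xi).\tag{5.3}$$

The second term on the right is $O(Z^{1/3})$ by Eqs. (4.1), (4.2) with $\lambda=\pm1$, (3.7) and (4.7). The third is $O(Z^{1/3})$ by Eqs. (3.9), (4.7) and the Schwarz inequality.

**(3) The bound occupation numbers.** Choose a basis of the bound subspace that diagonalizes $\Pi\gamma_s\Pi$. Call its eigenvalues $B_k$ and the occupation numbers $q_k$. In these orbitals the reservoir is a diagonal product state. The cross terms $a_k^\dagger b_k$ therefore drop out of the mean of any product of distinct occupation numbers.

So the channel acts classically on the $q_k$. Each is independently replaced, with probability $\eta$, by a new variable that equals 1 with probability $B_k$. Using $\sum_kB_k=Z_{\rm B}+s\sigma^2$, we obtain

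$$\frac d{d\eta}\langle g\rangle_{\rho'}\Big|_{\eta=0}=\langle(s\sigma^2-Y)\Delta g(N_{\rm B})\rangle_g+\big\langle d\,[\Delta g(N_{\rm B})-\Delta g(N_{\rm B}-1)]\big\rangle_g ,\tag{5.4}$$

where $d=\sum_k(1-B_k)q_k$.

**(4) Smoothness of the population.** To estimate the last term, we show that the distribution $P_g$ of $N_{\rm B}$ in $\rho_g$ satisfies

$$\sum_Q|\Delta P_g(Q)|\le CZ^{-1/6}.\tag{5.5}$$

Take $s=0$ and $\eta=Z^{-2/3}$. Given the $q_k$, the change of $N_{\rm B}$ has mean $-\eta Y$ and variance at most $\eta M$. Equations (4.6), (4.8) and (5.1), together with $S(\rho')\le S(\rho)$, give

$$S(\rho'|\rho_g)\le C\eta Z^{1/3}+\sigma^{-1}\big[\eta\langle|Y|\rangle_g+(\eta M)^{1/2}\big]\le CZ^{-1/3}.$$

By Pinsker's inequality $\|\rho'-\rho_g\|_1^2\le2S(\rho'|\rho_g)$ [18], the populations of $\rho'$ and $\rho_g$ differ by at most $CZ^{-1/6}$ in the sum of absolute values.

On the other hand, given the $q_k$, the new bound number is a sum of independent two-valued variables. Its variance $\Sigma^2$ is at least $\eta\sigma_0^2$. Its distribution $p$ is unimodal, and its characteristic function has modulus at most $e^{-\Sigma^2(1-\cos\theta)}$. Hence

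$$\sum|\Delta p|=2\max p\le C/\Sigma\le CZ^{-1/6}.$$

Averaging over the $q_k$ proves Eq. (5.5).

Now replace $d$ in Eq. (5.4) by its mean in $\rho_0$, which is at most $CZ$. By Eq. (4.8), this replacement and the term containing $Y$ each contribute at most $CZ^{2/3}/\sigma$. Summation by parts and Eq. (5.5) bound what remains of the last term by $CZ\cdot Z^{-1/6}/\sigma\le CZ^{1/3}$. Thus the derivative (5.4) equals $s\sigma^2\langle\Delta g\rangle_g+O(Z^{1/3})$.

**(5) The population.** Insert these estimates in ${\cal F}_g(\rho')\ge{\cal F}_g(\rho_g)$, divide by $\eta$, and let $\eta\to0$. The two choices $s=\pm1$ give

$$\big|\langle Y\rangle_g-\sigma^2\langle\Delta g\rangle_g\big|\le CZ^{1/3}.\tag{5.6}$$

For $g=0$ this is the last bound in Eq. (2.9). For general admissible $g$, Eq. (4.12) converts it into a statement about the exact state:

$$\big|\langle(Y-\sigma^2\Delta g)\,e^g\rangle\big|\le CZ^{1/3}.\tag{5.7}$$

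We finish by Stein's method. Let ${\cal A}$ be any set of integers. Let $\chi(z)=1$ if the integer nearest to $Z_{\rm B}+\sigma z$ belongs to ${\cal A}$, and $\chi(z)=0$ otherwise. The equation

$$w'(z)-zw(z)=\chi(z)-G_\sigma({\cal A})\tag{5.8}$$

has a solution with $|w|\le\sqrt{\pi/2}$ and $|w'|\le2$ (Ref. [22], Lemma 2.4). In particular, $|zw|\le3$.

Put $F(Q)=w[(Q-Z_{\rm B}-\frac12)/\sigma]$. Then $g=\ln(1+F/8)$ is admissible, and $e^g\Delta g=\Delta F/8+O(\sigma^{-2})$. Subtracting from Eq. (5.7) its case $g=0$, we get

$$|\langle\sigma^2\Delta F-YF\rangle|\le CZ^{1/3}.$$

Average Eq. (5.8) over the interval of $z$ belonging to the integer $Q$, and then average over $P(Q)$. With Eq. (4.8), this gives

$$|P({\cal A})-G_\sigma({\cal A})|\le\frac{|\langle\sigma^2\Delta F-YF\rangle|}\sigma+\frac C\sigma\Big(1+\frac{\langle|Y|\rangle}\sigma\Big)\le CZ^{-1/6}.$$

Since ${\cal A}$ is arbitrary, the second bound in Eq. (2.9) follows.

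The population $P_0$ is that of a sum of independent two-valued variables, so $\sum|P_0-G_{\sigma_0}|\le C/\sigma_0$ (Ref. [22], Theorem 7.1). The Gaussian factor in Eq. (2.7) is at most 1 and has slope at most $1/\sigma$. Multiplication by it therefore turns $P_0$ into $(\sigma/\sigma_0)G_\sigma$, with summed error at most $C/\sigma$. Since $\sigma/\sigma_0\ge c$, normalization gives $\sum|P_{\rm S}-G_\sigma|\le C/\sigma$. This completes (I).

Finally, $\sigma/\sigma_0\le1-c$. The probabilities of $|Q-Z_{\rm B}|\le\sigma$ under $G_\sigma$ and $G_{\sigma_0}$ therefore differ by at least a positive constant. This completes (II).

## VI. CONCLUDING DISCUSSION

We have derived the charge population of a heavy ion in a dense plasma from the interacting Hamiltonian. The DF average ion locates the center of the distribution to within $O(Z^{1/3})$, which is small compared with its width. Independent Kohn-Sham occupations overestimate the width by a factor that stays away from 1. Frozen bound orbitals with bare interactions underestimate it, since they omit the screening by free electrons and the relaxation of the orbitals.

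The correction needs little beyond an existing average-atom or QHNC calculation. The densities $\nu_{\rm b}$ and $\nu_{\rm f}$ are $\beta^{-1}$ times the $\mu$-derivatives of the bound and free densities at fixed potential. For a spherical ion, Eq. (2.5) is a linear radial equation. The weights $U_Q$ are given by the recursion of Refs. [1,2] without change.

The meaning of $E_{\rm c}$ is seen in an idealized example. Let $\nu_{\rm b}$ be concentrated on a shell of radius $r_{\rm b}$, and let $4\pi\beta\nu_{\rm f}=k^2$ be uniform. Equations (2.5) and (2.6) then give

$$E_{\rm c}=\frac{1-e^{-2kr_{\rm b}}}{2kr_{\rm b}^2}=\frac1{r_{\rm b}}-k+O(k^2r_{\rm b}).$$

This is the inverse capacitance of the shell, reduced by the electronic Debye lowering.

The result has three limitations.

1. It is asymptotic, and the constants have not been evaluated. It gives no numerical error bar for the rubidium plasmas of Ref. [1], which lie at temperatures far below $Z^{4/3}$.
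2. The surrounding ions form a fixed background in a finite cell. Their response to a charge fluctuation is not included, and the accuracy of the QHNC distribution functions is not addressed.
3. Equation (2.9) bounds the total misplaced probability. It does not control the relative error of very rare charge states, or of each individual ratio in Eq. (2.8).

Extending the derivation to mobile ions in the thermodynamic limit remains open.

## References

[1] J. Chihara, Y. Ueshima, and S. Kiyokawa, arXiv:cond-mat/9902332 (1999).

[2] A. Bar-Shalom, J. Oreg, W. H. Goldstein, D. Shvarts, and A. Zigler, Phys. Rev. A **40**, 3183 (1989).

[3] J. M. Green, J. Quant. Spectrosc. Radiat. Transfer **4**, 639 (1964).

[4] F. Perrot, Physica A **150**, 357 (1988).

[5] T. Blenski and B. Cichocki, Phys. Rev. A **41**, 6973 (1990).

[6] B. G. Wilson, J. Quant. Spectrosc. Radiat. Transfer **49**, 241 (1993).

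[7] G. Faussurier, C. Blancard, and A. Decoster, Phys. Rev. E **56**, 3474 (1997).

[8] J. R. White *et al.*, "Charge state distributions in dense plasmas," arXiv:2009.11821.

[9] D. Aberg, B. G. Wilson, and J.-C. Pain, arXiv:2502.01123.

[10] R. Piron, "Atoms in dense plasmas: models, applications, and current challenges," arXiv:2411.18357.

[11] C. Fefferman, Rev. Mat. Iberoam. **1**, 1 (1985); J. G. Conlon, E. H. Lieb, and H.-T. Yau, Commun. Math. Phys. **125**, 153 (1989); N. Macris and Ph. A. Martin, J. Stat. Phys. **60**, 619 (1990).

[12] H. Narnhofer and W. Thirring, Ann. Phys. (N.Y.) **134**, 128 (1981).

[13] M. Lewin, P. S. Madsen, and A. Triay, arXiv:1902.00310.

[14] T. Leblé and S. Serfaty, Geom. Funct. Anal. **28**, 443 (2018).

[15] M. G. Delgadino, R. Gvalani, and M. Rosenzweig, arXiv:2609.02743.

[16] B. Simon, Bull. Am. Math. Soc. **7**, 447 (1982).

[17] A. Grigor'yan and W. Hansen, J. Anal. Math. **104**, 25 (2008).

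[18] M. Ohya and D. Petz, *Quantum Entropy and Its Use* (Springer, 1993).

[19] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge University Press, 2010), Chaps. 4 and 6.

[20] M. Lewin, P. T. Nam, and N. Rougerie, Invent. Math. **224**, 315 (2021).

[21] B. Dierckx, M. Fannes, and M. Pogorzelska, J. Math. Phys. **49**, 032109 (2008).

[22] L. H. Y. Chen, L. Goldstein, and Q.-M. Shao, *Normal Approximation by Stein's Method* (Springer, 2011).
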